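\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{ques}[conj]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thmLift}{Theorem \ref{thm_lift}}
\newtheorem*{thmFlat}{Theorem \ref{thm_flat}}
\newtheorem*{thmFree}{Theorem \ref{thm_free}}

\def\Sk{\mathcal{S}}
\def\Ch{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fb{\mathfrak{b}}
\def\fj{\mathfrak{j}}
\def\pgl{\mathfrak{pgl}}
\def\gl{\mathfrak{gl}}
\def\rb{\bar\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ver}{Ver}
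\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large Lifting isolated characters of 3-manifolds and the\\ Kauffman bracket skein module at $A=-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every isolated point of the $SL_n$-character variety of a closed oriented 3-manifold in characteristic $p$ lifts to characteristic zero, for all $n$ and all $p$. For $n=2$, we prove that the integral character scheme is flat at every isolated non-central point. It follows that the Kauffman bracket skein module at $A=-1$ of a non-Haken 3-manifold with cyclic first homology is a free abelian group.
\end{abstract}

The Kauffman bracket extends from the 3-sphere to any oriented 3-manifold, at the price of taking values in a module. Algebraic defects of this module, such as torsion, are expected to come from incompressible surfaces. We examine this expectation one prime at a time, where it becomes a question about representations of the fundamental group.

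Let $M$ be a closed, connected, oriented 3-manifold. Following Przytycki \cite{Prz} and Turaev \cite{Tur}, the \textbf{Kauffman bracket skein module} $\Sk(M)$ is the free $\Z[A^{\pm1}]$-module on isotopy classes of framed links in $M$, divided by the local relations
\[ \text{(K1): } L_\times=AL_0+A^{-1}L_\infty, \qquad\quad \text{(K2): } L\sqcup\bigcirc=(-A^2-A^{-2})L. \]
We write $\Sk_{-1}(M)=\Sk(M)/(A+1)\Sk(M)$. This is a ring, and it is an integral form of the ring of $SL_2(\C)$-characters of $\pi_1M$ \cite{Bul,PS}. We call $M$ \textbf{non-Haken} if it is irreducible and has no two-sided incompressible surface of positive genus. Some of what is known about $\Sk(M)$ is listed below.
\begin{itemize}
\item It is free of finite rank for lens spaces \cite{HP}.
\item It is finitely generated for non-Haken Seifert manifolds \cite{DKS2} and for surgeries on the figure-eight knot with slope other than $0,\pm4$ \cite{DKS}.
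\item It has torsion if $M$ has infinitely many $SL_2(\C)$-characters \cite{BD}.
\item It has finite rank \cite{GJS}. If there are finitely many characters, its rank is at least that of $\Sk_{-1}(M)$ \cite[Corollary 1.6]{Det}.
\end{itemize}
Detcherry, Kalfagianni and Sikora proposed the following.

\begin{conj}[\cite{DKS2}; see {\cite[Conjecture 1.1]{BD}}]\label{conj_main}
If $M$ is non-Haken, then $\Sk(M)$ is finitely generated and torsion-free.
\end{conj}

When $\Sk(M)$ is actually free, so is $\Sk_{-1}(M)$. Then the number of $SL_2$-characters of $M$, counted with multiplicity, is the same in every characteristic. This leads to the problem studied here.

\begin{ques}\label{ques_main}
Let $M$ be non-Haken. Does every $SL_2(\overline{\F}_p)$-character of $M$ lift to characteristic zero? Is $\Sk_{-1}(M)$ a free abelian group?
\end{ques}

For a fixed $M$, generic freeness takes care of all but finitely many primes; see \cite[Lemma 2.6]{Det}. Paoluzzi and Porti \cite{PP} and Garden and Tillmann \cite{GT} showed that character varieties can change at special primes. The prime $2$ is the most delicate one. For example, let $K\subset S^3$ have determinant other than $1$, and perform $u/v$ surgery with $u\equiv2\pmod4$. The dihedral representations of the knot group descend to this manifold in characteristic two. Their binary dihedral lifts do not, as they send the filling curve to $-1$.

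Our first result answers the first half of Question \ref{ques_main} in every rank. Let $k=\overline{\F}_p$, and let $W$ be its ring of Witt vectors.

\begin{thmLift}
Let $\rb:\pi_1M\to SL_n(k)$ be a semisimple representation whose class is an isolated point of the $SL_n$-character variety over $k$. Then $\rb$ lifts to $SL_n(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $W[1/p]$.
\end{thmLift}

In rank two we also control multiplicities. Write $B_\chi$ for the completion of $\Sk_{-1}(M)\otimes W$ at a $k$-valued character $\chi$.

\begin{thmFlat}
Let $\chi$ be an isolated $SL_2(k)$-character of $M$. If $\chi$ is not central, or if $\dim H^1(M;\F_p)\leq1$, then $B_\chi$ is a free $W$-module of finite rank.
\end{thmFlat}

\begin{thmFree}
Let $M$ be non-Haken. Then every $SL_2(\overline{\F}_p)$-character of $M$ lifts to characteristic zero. If $H_1(M;\Z)$ is cyclic, then $\Sk_{-1}(M)$ is a free abelian group of finite rank. In particular, this holds for every non-Haken surgery on a knot in $S^3$.
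\end{thmFree}

We do not prove Conjecture \ref{conj_main}. Nor do we settle the second half of Question \ref{ques_main} in general: the central characters at primes with $\dim H^1(M;\F_p)\geq2$ are not treated. Corollary \ref{cor_skein} records what our results give for $\Sk(M)$ itself.

When $\rb$ is irreducible and has no invariant vector in $\pgl_n$, lifting follows from a standard count of equations, as in the work of Thurston \cite[Section 5.6]{Thu} and Mazur \cite{Maz}. An invariant vector adds one equation too many, and also one relation among the equations. We use this relation to build a Koszul matrix factorization in the sense of \cite{BEH}. For induced representations in characteristic two, its homology is a torsion module lying in a single parity, and only the odd parity gives flatness. We determine the parity with a semicharacteristic formula in the spirit of Lee \cite{Lee} and of Sawin and Wood \cite{SW}.

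\textbf{Outline of the work.}
Section \ref{section_prelims} introduces the local rings and proves a flatness criterion. Section \ref{section_irreducible} deals with irreducible representations; its main result is Proposition \ref{prop_induced}. Section \ref{section_reducible} deals with reducible characters in rank two. The three theorems are proved in Section \ref{section_closed}.

\section{Preliminaries}\label{section_prelims}

Set $\pi=\pi_1M$. A \textbf{coefficient ring} is a complete Noetherian local $W$-algebra with residue field $k$. A $W$-module is \textbf{flat} when it has no $p$-torsion. The maximal ideal of the local ring under discussion is denoted by $\m$.

\subsection{Characters and deformations}

For a group $\Gamma$, let $\Ch(\Gamma)$ be the commutative ring with generators $t_\gamma$, $\gamma\in\Gamma$, and relations
\[ t_1=2,\qquad t_\alpha t_\beta=t_{\alpha\beta}+t_{\alpha\beta^{-1}}. \]
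These imply $t_{\gamma^{-1}}=t_\gamma$ and $t_{\alpha\beta}=t_{\beta\alpha}$. Przytycki and Sikora \cite{PS} proved that $\Sk_{-1}(M)\cong\Ch(\pi)$ and that this ring is finitely generated.

A \textbf{character} is a ring homomorphism $\chi:\Ch(\pi)\to k$. It is \textbf{isolated} if $B_\chi/pB_\chi$ is Artinian. It is \textbf{central} if $\chi(t_\gamma)^2=4$ for all $\gamma$. In that case the relations give $\chi(t_\gamma)=2\epsilon(\gamma)$ for a homomorphism $\epsilon:\pi\to\{\pm1\}$.

Given a $\Ch(\pi)$-algebra $B$, let $E_B$ be the quotient of $B[\pi]$ by the relations $\gamma+\gamma^{-1}=t_\gamma$. The function $\gamma\mapsto t_\gamma$ extends to a $B$-linear trace $t:E_B\to B$. Inversion extends to an anti-involution $x\mapsto\bar x$, and $x+\bar x=t(x)$. The next lemma is the rank two case of a construction of Bella\"iche and Chenevier \cite[Section 1.3]{BC}. We include a proof to make clear that it does not divide by $2$.

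\begin{lem}\label{lem_adapted}
Suppose $t_{\gamma_0}=\lambda+\lambda^{-1}$ in $B$, where $\lambda$ and $\lambda-\lambda^{-1}$ are units.
\begin{enumerate}[label=(\roman*)]
\item There are a $\Z$-graded commutative ring $\mathcal B$ with $\mathcal B_0=B$ and a representation $\rho:\pi\to SL_2(\mathcal B)$ with $\tr\rho(\gamma)=t_\gamma$ and $\rho(\gamma_0)=\diag(\lambda,\lambda^{-1})$, whose entries have degrees $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\item If $B$ is local, then either $t\equiv\psi+\psi^{-1}$ modulo $\m$ for a homomorphism $\psi:\pi\to(B/\m)^\times$, or $t$ is the trace of a representation into $SL_2(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\varepsilon=(\gamma_0-\lambda^{-1})/(\lambda-\lambda^{-1})$ of $E=E_B$ is idempotent, with $t(\varepsilon)=1$ and $\bar\varepsilon=1-\varepsilon$. For $y\in\varepsilon E\varepsilon$ we have $y=\varepsilon(y+\bar y)=t(y)\varepsilon$, and likewise with $\bar\varepsilon$ in place of $\varepsilon$. Take $b,b'\in\varepsilon E\bar\varepsilon$ and $c,c'\in\bar\varepsilon E\varepsilon$. Computing $t(bcb'c')$ in two ways gives
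\begin{equation}\label{eqn_swap}
t(bc)\,t(b'c')=t(b'c)\,t(bc').
\end{equation}
Let $\mathcal B$ be the quotient of $\Sym_B(\varepsilon E\bar\varepsilon\oplus\bar\varepsilon E\varepsilon)$ by the relations $b\cdot c=t(bc)$, with $\deg b=1$ and $\deg c=-1$. The map $B\to\mathcal B_0$ is onto. By Equation \eqref{eqn_swap}, the rule $b_1\cdots b_jc_1\cdots c_j\mapsto\prod_i t(b_ic_i)$ is a well-defined inverse. Now
\[ \rho(\gamma)=\begin{pmatrix}t(\varepsilon\gamma)&\varepsilon\gamma\bar\varepsilon\\ \bar\varepsilon\gamma\varepsilon&t(\bar\varepsilon\gamma)\end{pmatrix} \]
is multiplicative. Its determinant is $1$ because $\rho(\gamma^{-1})=\tr\rho(\gamma)-\rho(\gamma)$.

For Part (ii), if every $t(bc)$ lies in $\m$, take $\psi(\gamma)=t(\varepsilon\gamma)$ modulo $\m$. Otherwise some $b$ is a unit of $\mathcal B$, and conjugation by $\diag(b,1)$ moves all entries to degree zero.
\end{proof}

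Let $\rb:\pi\to GL_n(k)$ be irreducible, and let $\delta$ be the Teichm\"uller lift of $\det\rb$. Put $N=n^2-1$. We use the following standard facts \cite{Maz,Car}. The deformations of $\rb$ with determinant $\delta$ are represented by a coefficient ring $R$, which is topologically generated over $W$ by traces. The lifts of $\rb$ with determinant $\delta$, not taken up to conjugation, are represented by $R[[z_1,\dots,z_N]]$. We call $\rb$ \textbf{rigid} if $R/pR$ is Artinian.

If $\rb$ takes values in $SL_2(k)$ and has character $\chi$, then $B_\chi\cong R$. Indeed, $\chi$ is not central, since otherwise the projective image of $\rb$ would be a finite $p$-group and would fix a line. So Hensel's lemma and Lemma \ref{lem_adapted}(ii) give a map $R\to B_\chi$, which is inverse to the map defined by traces.

\begin{lem}\label{lem_rigid}
\begin{enumerate}[label=(\roman*)]
\item The irreducible summands of an isolated point of the $SL_n$-character variety are rigid.
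\item If $\bar\tau$ is a representation of a finite index subgroup $\pi'\subset\pi$ and $\Ind\bar\tau$ is irreducible and rigid, then $\bar\tau$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
A representation that is not rigid has a deformation $\tau$ over a domain $D$ of characteristic $p$, with constant determinant and with some trace outside $k$. In Part (i), add the other summands to $\tau$. This gives a non-constant $D$-point of the character variety through an isolated point, which is absurd. In Part (ii), the map $R\to D$ classifying $\Ind\tau$ factors through $k$. So the eigenvalues of $(\Ind\tau)(\gamma)$ lie in $k$. For $\gamma\in\pi'$, these include the eigenvalues of $\tau(\gamma)$, a contradiction.
\end{proof}

\subsection{A relation between the relators}

Fix a Heegaard splitting of genus $g\geq2$. Choose standard generators $\alpha_j,\beta_j$ for the group of the Heegaard surface, with the $\beta_j$ meridians of the second handlebody. Let $s_j,r_j$ be their images in the group $\langle x_1,\dots,x_g\rangle$ of the first handlebody. Then $\pi=\langle x_1,\dots,x_g\mid r_1,\dots,r_g\rangle$, the $s_j$ generate $\pi$, and
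\begin{equation}\label{eqn_identity}
[s_1,r_1]\cdots[s_g,r_g]=1 \quad\text{in the free group.}
\end{equation}

Let $S$ be a Noetherian local ring with residue field $k$. Take $X_1,\dots,X_g\in GL_n(S)$ with $\det r_j(X)=1$ and $r_j(X)\equiv1$ modulo $\m$. Let $I$ be the ideal generated by the entries of the matrices $Y_j=r_j(X)-1$. We get a representation $\rho:\pi\to GL_n(S/I)$. Write $\pgl_n$ for $\gl_n$ modulo scalars, and set
\[ h=\dim H^0(\pi;\pgl_n(k)),\qquad e=(g-1)N+h. \]

\begin{lem}\label{lem_relation}
The ideal $I$ is generated by $e$ elements $f_1,\dots,f_e$. If $h=1$, these can be chosen together with $\sigma_1,\dots,\sigma_e\in\m$ so that $\sum_i\sigma_if_i=0$ and so that $J=(f_1,\dots,f_e,\sigma_1,\dots,\sigma_e)$ has the following property. An ideal $J'$ with $I\subset J'\subset\m$ contains $J$ if and only if a generator of $H^0(\pi;\pgl_n(k))$ lifts to an invariant element of $\pgl_n(S/J')$.
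\end{lem}

\begin{proof}
Since $\det(1+Y_j)=1$, we have $\tr Y_j\in I^2$. So we can define maps
\[ \pgl_n(S/I)\xrightarrow{\ \partial\ }\pgl_n(S/I)^g\longrightarrow I/I^2 \]
by $\partial\xi=\big(\rho(s_j)^{-1}\xi\rho(s_j)-\xi\big)_j$ and $(\xi_j)_j\mapsto\sum_j\tr(\xi_jY_j)$. The second map is onto. Modulo $I^2$, Equation \eqref{eqn_identity} reads $\sum_j\big(\rho(s_j)Y_j\rho(s_j)^{-1}-Y_j\big)=0$. Hence the composition vanishes.

The $s_j$ generate $\pi$, so the kernel of $\partial$ over any quotient of $S/I$ consists of the invariant elements. In particular, $\partial$ has rank $N-h$ over $k$. In suitable bases it is the direct sum of an identity matrix of size $N-h$ and an $e\times h$ matrix $\bar\sigma$ with entries in $\m$. By Nakayama's lemma, $I$ has $e$ generators $f_i$.

Suppose $h=1$ and lift the column $\bar\sigma$ to $\sigma\in S^e$. Then $\sum_i\sigma_if_i\in I^2$, and changing the $\sigma_i$ by elements of $I$ makes this sum zero. The last assertion follows from the block form of $\partial$.
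\end{proof}

\subsection{A flatness criterion}

Let $(K,d)$ be a chain complex in degrees $0,\dots,e$. Let $\varsigma$ be an operator of degree $+1$ with $\varsigma^2=0$ and $d\varsigma+\varsigma d=0$. Denote by $H_{ev}$ and $H_{odd}$ the homology of the $\Z/2$-graded complex $(K,d+\varsigma)$. The main example is the Koszul complex of $f_1,\dots,f_e$, with exterior generators $\theta_i$ and with $\varsigma$ the multiplication by $\sum_i\sigma_i\theta_i$.

\begin{lem}\label{lem_criterion}
\begin{enumerate}[label=(\roman*)]
\item If $H_j(K)=0$ for $j\geq2$, then $H_{ev}$ is isomorphic to the kernel of $\varsigma:H_0(K)\to H_1(K)$. If also $H_1(K)=0$, then $H_{odd}=0$.
\item Suppose the $K_j$ are flat, finitely generated modules over a coefficient ring. If $H_j(K/pK)=0$ for $j\geq2$ and $H_{ev}$ is flat, then $H_0(K)$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
Send an even cycle $y_0+y_2+\cdots$ to $[y_0]\in H_0(K)$. If $\varsigma y_0=-dy_2$, then $\varsigma y_2$ is a $d$-cycle of degree $3$, so it equals $-dy_4$ for some $y_4$, and so on. Hence the image is $\ker\varsigma$. The lowest component of a $(d+\varsigma)$-cycle is a $d$-cycle. If it is a $d$-boundary, it can be removed by subtracting a $(d+\varsigma)$-boundary. Repeating this step proves injectivity and the claim about $H_{odd}$.

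For Part (ii), use the long exact sequence for multiplication by $p$. With Nakayama's lemma, it shows that $H_j(K)=0$ for $j\geq2$ and that $H_1(K)$ is flat. By Part (i), $H_0(K)$ is an extension of a submodule of $H_1(K)$ by $H_{ev}$.
\end{proof}

\begin{lem}\label{lem_factorization}
In the main example, suppose that $J=(f,\sigma)\subset\m$ is generated by a regular sequence of length $e$. Let $\mu$ be the minimal number of generators of $J/I$, where $I=(f)$. Then $H_{ev}\cong S/J$ if $\mu$ is even, and $H_{ev}=0$ if $\mu$ is odd.
\end{lem}

\begin{proof}
Let $V=J/\m J$, a vector space of dimension $e$. After a change of basis of $S^e$, we may assume that $f_1,\dots,f_l$ are independent in $V$ and that the other $f_i$ vanish in $V$. Thus $\mu=e-l$.

Since $J$ is generated by a regular sequence, $J^2/\m J^2=\Sym^2V$, and so $\sum_{i\leq l}\sigma_if_i=0$ in $\Sym^2V$. The syzygies of independent linear forms are Koszul syzygies. Hence, in $V$, the elements $\sigma_1,\dots,\sigma_l$ lie in the span of $f_1,\dots,f_l$. It follows that
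\[ y=(f_1,\dots,f_l,\sigma_{l+1},\dots,\sigma_e) \]
generates $J$, so it is a regular sequence.

The complex $(K,d+\varsigma)$ is the tensor product of $e$ factors $S\rightleftarrows S$ with maps $f_i$ and $\sigma_i$. Exchange the two terms in each of the last $\mu$ factors. This shifts the parity by $\mu$ and produces a complex of the same kind, built on the Koszul complex of $y$. By Lemma \ref{lem_criterion}(i), the new complex has even homology $S/J$ and no odd homology.
\end{proof}

\section{Irreducible case}\label{section_irreducible}

In this section $\rb:\pi\to GL_n(k)$ is irreducible and rigid. Let $S$ be the ring representing lifts of the matrices $\rb(x_i)$ with determinants $\delta(x_i)$. It is a power series ring over $W$ in $gN$ variables, and $S/I\cong R[[z_1,\dots,z_N]]$. By rigidity, $S/(I,p)$ has dimension $N$. The first case is the standard one.

\begin{prop}\label{prop_standard}
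If $h=0$, then $R$ is flat and $R/pR$ is a complete intersection.
\end{prop}

\begin{proof}
The ring $S$ is regular of dimension $gN+1$, and $e=gN-N$. So $p,f_1,\dots,f_e$ is a regular sequence.
\end{proof}

\begin{lem}\label{lem_selftwist}
If $h>0$, then $\rb$ is induced from a normal subgroup of index $p$. If moreover $p=2$ and $n/2$ is odd, then $h=1$.
\end{lem}

\begin{proof}
Let $\xi\in\gl_n(k)$ represent a non-zero invariant. Then $\rb(\gamma)\xi\rb(\gamma)^{-1}=\xi+c(\gamma)$ for a homomorphism $c:\pi\to k$, and $c\neq0$ by Schur's lemma. The group $\pi$ permutes the generalized eigenspaces of $\xi$ transitively, with stabilizer $\ker c$. So $\rb$ is induced from $\ker c$, and the order of $c(\pi)$ divides $n$. Since $c(\pi)$ is an elementary abelian $p$-group, the first claim follows.

If $p=2$ and $n/2$ is odd, every such $c$ is a multiple of an $\F_2$-valued homomorphism. If two different ones $a_1,a_2$ occurred, so would $a_1+\nu a_2$ with $\nu\notin\F_2$. Its image has order four, which does not divide $n$. So the homomorphisms $c$ span a line, and $h=1$ by Schur's lemma.
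\end{proof}

\subsection{A parity formula}

For $a\in H^1(M;\F_2)$, abbreviate $\langle a\cup a\cup a,[M]\rangle$ to $a^3\in\F_2$.

\begin{prop}\label{prop_parity}
Let $p=2$. Let $\n=\n_0\oplus\n_1$ be a finite-dimensional $k[\pi]$-module with $\gamma\n_i=\n_{i+a(\gamma)}$. Suppose $\n$ has an invariant, non-degenerate, symmetric bilinear form that vanishes on $\n_0$ and on $\n_1$. Then
\[ \dim H^0(M;\n)+\dim H^1(M;\n)\equiv a^3\dim\n_0 \pmod 2. \]
\end{prop}

\begin{proof}
Let $r=\dim\n_0$, and choose dual bases of $\n_0$ and $\n_1$. The monodromy lies in the group $\Gamma=GL_r(\F_{2^l})\rtimes\Z/2$ of isometries over $\F_{2^l}$ that preserve or exchange the two summands, for some $l\geq4$. The left side of the formula defines a number $s\in\Z/2$ for every closed oriented 3-manifold mapping to $B\Gamma$. It is additive under disjoint union.

We first show that $s=0$ if the manifold bounds an oriented 4-manifold $Y$ over $B\Gamma$. Truncate the cohomology sequence of $(Y,\partial Y)$ at the map $H^2(Y,\partial Y;\n)\to H^2(Y;\n)$. By duality, $s$ is congruent to $2r\chi(Y)$ plus the rank of this map. That is the rank of the intersection form on $H_2(Y;\n)$, so it suffices to show that the form is alternating.

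Let $Y'\to Y$ be the double cover on which the decomposition of $\n$ is defined, with deck transformation $\iota$. A class $z\in H_2(Y;\n)$ corresponds to a cycle $z'$ in $Y'$ with coefficients in $\n_0$. The translate $\iota z'$ has coefficients in $\n_1$, and $z\cdot z=z'\cdot\iota z'$. Represent $z'$ by a 2-complex whose projection to $Y$ is in general position. Then $z'$ and $\iota z'$ meet transversally in finitely many interior points of 2-cells. The involution $\iota$ permutes these points freely. Since the form is symmetric, the two points of an orbit contribute equally. Hence $z\cdot z=0$.

Thus $s$ is a homomorphism from $\Omega_3(B\Gamma)=H_3(\Gamma;\Z)$ to $\Z/2$, so it is given by a class in $H^3(\Gamma;\F_2)$. Quillen proved that $H^i(GL_r(\F_{p^l});\F_p)=0$ for $0<i<l(p-1)$ \cite[Theorem 6]{Qui}. As $l\geq4$, the group $H^3(\Gamma;\F_2)$ is generated by the cube of the class of $\Gamma\to\Z/2$. So $s$ is a constant multiple of $a^3$.

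To find the constant, take $\mathbb{RP}^3$ with the monodromy that exchanges the two bases. Here $a^3=1$ and $\n\cong k[\Z/2]^r$. Hence $H^*(\mathbb{RP}^3;\n)=H^*(S^3;k)^r$ and $s=r$.
\end{proof}

\subsection{Induced representations in characteristic two}

For the rest of this section, suppose that $p=2$, $n=2m$ with $m$ odd, and $h>0$. By Lemma \ref{lem_selftwist}, $h=1$ and $\rb=\Ind\bar\tau$. Here $\bar\tau$ is a representation of the kernel $\pi'$ of a surjection $a:\pi\to\Z/2$. Let $M'\to M$ be the corresponding double cover.

We have $k^n=\bar V_0\oplus\bar V_1$ with $\rb(\gamma)\bar V_i=\bar V_{i+a(\gamma)}$. The projection $\bar\varepsilon$ onto $\bar V_1$ generates $H^0(\pi;\pgl_n(k))$. Call a deformation $\rho$ over a coefficient ring $D$ \textbf{induced} if this decomposition lifts to $D^n=V_0\oplus V_1$ with $\rho(\gamma)V_i=V_{i+a(\gamma)}$. Such a lift is unique, because $\bar V_0$ and $\bar V_1$ are non-isomorphic irreducible $\pi'$-modules.

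The ring $R[\zeta]/(\zeta^2-1)$ is a coefficient ring, and twisting by $\zeta^a$ preserves the determinant. So twisting defines a coaction $R\to R[\zeta]/(\zeta^2-1)$, that is, a grading $R=R_{0}\oplus R_{1}$ by $\Z/2$. Define
\[ \fb=R_1R,\qquad \fj=\fb+2R. \]

\begin{lem}\label{lem_fixed}
Let $\rho$ be the deformation classified by $R\to D$.
\begin{enumerate}[label=(\roman*)]
\item The map kills $\fb$ if and only if $\rho$ is induced.
\item The map kills $\fj$ if and only if $\bar\varepsilon$ lifts to an invariant element of $\pgl_n(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with an observation. Suppose $\xi\in\gl_n(D)$ reduces to $\bar\varepsilon$ plus a scalar, and $\rho(\gamma)\xi\rho(\gamma)^{-1}=\pm\xi+c(\gamma)$ with $c(\gamma)\in D$ for all $\gamma$. Then $c\equiv a$ modulo $\m$. By Hensel's lemma, $D^n$ splits according to the two residual eigenvalues of $\xi$. This splitting shows that $\rho$ is induced.

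The map kills $\fb$ if and only if $\zeta^a\rho$ and $\rho$ are equivalent over $D[\zeta]/(\zeta^2-1)$. If $\rho$ is induced, the block matrix $\diag(1,\zeta)$ is an equivalence. Conversely, suppose $u\rho u^{-1}=\zeta^a\rho$ with $u=u_0+u_1\zeta$. The matrix $u_0+u_1$ commutes with $\rho$, so it is scalar, and we may assume it is $1$. Then $\rho(\gamma)u_1\rho(\gamma)^{-1}$ equals $u_1$ if $a(\gamma)=0$ and $1-u_1$ if $a(\gamma)=1$. By Schur's lemma, $u_1$ reduces to $\bar\varepsilon$ plus a scalar. The observation proves Part (i).

If $\rho$ is induced and $2=0$ in $D$, the projection onto $V_1$ is invariant modulo scalars. Conversely, suppose that $\xi$ lifts $\bar\varepsilon$ and $\rho(\gamma)\xi\rho(\gamma)^{-1}=\xi+c(\gamma)$. The observation shows that $\rho$ is induced. Taking traces gives $2m\,c(\gamma)=0$. Since $c(\gamma)$ is a unit when $a(\gamma)=1$, we get $2=0$.
\end{proof}

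\begin{lem}\label{lem_induced_ring}
The ring $R/\fj$ is an Artinian complete intersection. If $a^3=0$, then $R/\fb$ is flat. If $a^3=1$, then $2\in\fb$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_fixed}, $R/\fb$ represents the deformations $\tau$ of $\bar\tau$ with $\det\Ind\tau=\delta$. Recall that
\begin{equation}\label{eqn_det}
\det\Ind\tau=(-1)^{ma}\cdot(\det\tau\circ\Ver),
\end{equation}
where $\Ver:H_1(M)\to H_1(M')$ is the transfer. As $m$ is odd, we can write $\tau=\tau_0\otimes\vartheta$ in a unique way, with $\det\tau_0$ a Teichm\"uller lift and $\vartheta:\pi'\to1+\m$. The condition on the determinant becomes $\vartheta\circ\Ver=(-1)^a$. Therefore $R/\fb\cong R'\,\widehat\otimes_W\Lambda$, where $R'$ is the deformation ring of $\bar\tau$ with fixed determinant and
\[ \Lambda=W[[H_1(M')\otimes\Z_2]]\big/\big(\Ver(x)-(-1)^{a(x)}:x\in H_1(M)\big). \]
By Lemmas \ref{lem_rigid} and \ref{lem_selftwist}, Proposition \ref{prop_standard} applies to $\bar\tau$ on $M'$. So $R'$ is flat and $R'/2R'$ is a complete intersection.

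We have $\Lambda/2\Lambda=k[[G]]$, where $G=\operatorname{coker}(\Ver)\otimes\Z_2$. Rigidity of $\rb$ forces $G$ to be finite. The group algebra of a finite abelian group is a complete intersection, which proves the first claim. If $a$ vanishes on $\ker\Ver$, then $\Lambda$ is free over $W$ of rank $|G|$. Otherwise $2=0$ in $\Lambda$.

It remains to evaluate $a$ on $\ker\Ver$. Let $\Z^-$ be the sign local system of $a$. Let $w\in H^1(M;\Z^-)$ be the class of the extension $0\to\Z\to\Z[\Z/2]\to\Z^-\to0$. It reduces to $a$ modulo $2$. Since $G$ is finite, $b_1(M')=b_1(M)$, so $H^1(M;\Z^-)$ is finite. It is therefore isomorphic to $\operatorname{Ext}(H_0(M;\Z^-),\Z)=\Z/2$ and is generated by $w$.

The transfer is Poincar\'e dual to the pullback $H^2(M;\Z)\to H^2(M';\Z)$. By the long exact sequence of the extension, the kernel of the pullback is generated by $w\cup w$. The value of $a$ on the Poincar\'e dual of $w\cup w$ is $a^3$.
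\end{proof}

\begin{lem}\label{lem_odd}
The minimal number of generators of $\fj$ is odd.
\end{lem}

\begin{proof}
Write $\gl_n(k)=\mathfrak d\oplus\n$, where $\mathfrak d$ consists of the block diagonal matrices and
\[ \n=\Hom(\bar V_0,\bar V_1)\oplus\Hom(\bar V_1,\bar V_0). \]
The tangent space of $R/2R$ is the kernel of the trace on $H^1(M;\mathfrak d)\oplus H^1(M;\n)$, and the trace vanishes on $\n$. By Lemma \ref{lem_fixed}, the tangent space of $R/\fj$ is the part lying in $H^1(M;\mathfrak d)$. So it has codimension $\dim H^1(M;\n)$.

Since $R_1\subset\m$, we have $\fb/\m\fb=R_1/(\m\cap R_0)R_1$. This is the odd part of the cotangent space $\m/(\m^2+2R)$. Hence $\fb/\m\fb$ injects into $\m/\m^2$ and has dimension $\dim H^1(M;\n)$.

Apply Proposition \ref{prop_parity} to $\n$ with the trace form. The number $\dim\n_0=m^2$ is odd, and $H^0(M;\n)=0$ by Schur's lemma. We obtain
\[ \dim\fb/\m\fb\equiv a^3\pmod2. \]
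If $a^3=1$, then $\fj=\fb$ by Lemma \ref{lem_induced_ring}, and we are done. If $a^3=0$, then $R/\fb$ is flat, so $\fj/\fb$ is non-zero and cyclic. The map $\fb/\m\fb\to\fj/\m\fj$ is injective because $\m\fj\subset\m^2$. Thus $\dim\fj/\m\fj=\dim\fb/\m\fb+1$, which is odd.
\end{proof}

\begin{prop}\label{prop_induced}
If $p=2$, $n\equiv2\pmod4$ and $h>0$, then $R$ is flat.
\end{prop}

\begin{proof}
Take $f$, $\sigma$ and $J$ from Lemma \ref{lem_relation}, with $e=gN-N+1$. Let $K$ be the Koszul complex of $f$. The image of $I$ in the regular ring $S/2S$ has height $e-1$. So $H_j(K/2K)=0$ for $j\geq2$.

By Lemma \ref{lem_fixed}(ii), $J/I$ is the extension of $\fj$ to $R[[z_1,\dots,z_N]]$. By Lemma \ref{lem_induced_ring}, $S/J$ is a complete intersection of dimension $N$. So $J$ is generated by a regular sequence of length $gN+1-N=e$. Lemmas \ref{lem_factorization} and \ref{lem_odd} now give $H_{ev}=0$. By Lemma \ref{lem_criterion}(ii), the ring $S/I=R[[z_1,\dots,z_N]]$ is flat.
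\end{proof}

\section{Reducible case}\label{section_reducible}

We now take $n=2$, with $p$ arbitrary. The depth estimate in the next proof follows Stanley's computation for torus semi-invariants \cite{Sta}.

\begin{prop}\label{prop_reducible}
Let $\chi=\psi+\psi^{-1}$ be isolated, where $\psi:\pi\to k^\times$ and $\psi^2\neq1$. Then $B_\chi$ is flat.
\end{prop}

\begin{proof}
Number the generators so that $\psi(x_1)^2\neq1$, and put $q=g-1\geq1$. Consider the polynomial ring
\[ Q=W[v_1,\dots,v_g,b_2,\dots,b_g,c_2,\dots,c_g],\qquad \deg v_i=0,\quad\deg b_i=1,\quad\deg c_i=-1. \]
Let $P_0$ be the completion of $Q_0$ at $(p,v_i,b_ic_j)$, and let $P=Q\otimes_{Q_0}P_0$. This graded ring has a unique homogeneous maximal ideal $\mathfrak M=(p,v,b,c)$. The localization $P_{\mathfrak M}$ is regular of dimension $1+g+2q$, and localization at $\mathfrak M$ is faithful on graded modules. Let $\lambda_i$ be $v_i$ plus the Teichm\"uller lift of $\psi(x_i)$. Set
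\[ X_1=\begin{pmatrix}\lambda_1&0\\0&\lambda_1^{-1}\end{pmatrix},\qquad X_i=\begin{pmatrix}\lambda_i&b_i\\c_i&\lambda_i^{-1}(1+b_ic_i)\end{pmatrix}\quad(i\geq2). \]
Let $I\subset P$ be the homogeneous ideal generated by the entries of the $r_j(X)-1$.

\textbf{Step 1: $B_\chi\cong(P/I)_0$.} Traces define a map $B_\chi\to(P/I)_0$. By Hensel's lemma, its image contains $\lambda_1$. With $\varepsilon=(X_1-\lambda_1^{-1})/(\lambda_1-\lambda_1^{-1})$, we have $\lambda_i=\tr(\varepsilon X_i)$ and $b_ic_j=\tr(\varepsilon X_i(1-\varepsilon)X_j)$. So the map is onto. Lemma \ref{lem_adapted}(i), with $\gamma_0=x_1$, gives a graded map $P/I\to\mathcal B$. Its degree zero part is a left inverse.

\textbf{Step 2: the relation.} Here $H^0(\pi;\pgl_2(k))$ is spanned by $\diag(1,0)$. So $h=1$ and $e=g+2q$. Apply Lemma \ref{lem_relation} to $P_{\mathfrak M}$. The maps in its proof are homogeneous, and $\pgl_2$ has a basis in degrees $0,1,-1$. Thus the $f_i$ and $\sigma_i$ can be chosen homogeneous in $P$, with $\deg\sigma_i=-\deg f_i$. Among the $f_i$, there are $g$ of degree $0$, $q$ of degree $1$ and $q$ of degree $-1$.

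An invariant lift of $\diag(1,0)$ must be diagonal, because it is fixed by $X_1$. It is then fixed by $X_i$ if and only if $b_i=c_i=0$. Hence $J=I+(b,c)$. This ideal is generated by $e$ elements, namely the $b_i$, the $c_i$ and one equation for each relator. The quotient $P/J$ is the deformation ring $W[[H_1(M)\otimes\Z_p]]$ of $\psi$. As $\chi$ is isolated, this is the group ring of a finite group. So $P/J$ is flat of dimension one, and the $e$ generators form a regular sequence.

Let $K$ be the Koszul complex of $f$, graded by $\deg\theta_i=\deg f_i$. By Lemma \ref{lem_factorization}, the localization of $H_{ev}$ at $\mathfrak M$ is zero or $(P/J)_{\mathfrak M}$. In either case $H_{ev}$ is flat.

\textbf{Step 3: depth.} Let $K'$ be the degree zero part of $K$. It is a complex of finitely generated $P_0$-modules, preserved by $\varsigma$, with $H_0(K')=B_\chi$. Its even homology is a summand of $H_{ev}$, so it is flat. By Lemma \ref{lem_criterion}(ii), it remains to prove that $H_j(K'/pK')=0$ for $j\geq2$.

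Write $\bar P=P/pP$ and $\bar Q=Q/pQ$. The module $K'_j/pK'_j$ is a sum of graded pieces $\bar P_w$ with $|w|\leq q$. The value $|w|=q$ occurs only for $j\leq g+q$. The local cohomology of $\bar P_w$ over $\bar P_0$ is the degree $w$ part of $H^*_Z(\bar Q)$, where $Z=\{v=b=0\}\cup\{v=c=0\}$.

The groups $H^i_{(v,b)}(\bar Q)$ and $H^i_{(v,c)}(\bar Q)$ vanish unless $i=g+q$. The first lies in degrees at most $-q$, and the second in degrees at least $q$. The group $H^i_{(v,b,c)}(\bar Q)$ vanishes unless $i=e$. By the Mayer--Vietoris sequence, $\bar P_w$ has depth at least $g+q$ for all $w$, and at least $e-1$ for $|w|<q$. Hence $K'_j/pK'_j$ has depth at least $j-1$.

The homology modules of $K'/pK'$ have finite length, since they are finitely generated over the Artinian ring $B_\chi/pB_\chi$. The acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{PeS} says that a finite complex $L$ with $\operatorname{depth}L_i\geq i$ and with homology of finite length in positive degrees is exact in positive degrees. Apply it to $L_i=K'_{i+1}/pK'_{i+1}$ for $i\geq0$.
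\end{proof}

\begin{prop}\label{prop_central}
Let $\chi$ be central and isolated, and suppose $\dim H^1(M;\F_p)\leq1$. Then $B_\chi$ is flat.
\end{prop}

\begin{proof}
Using the automorphism $t_\gamma\mapsto\epsilon(\gamma)t_\gamma$, we may assume that $\chi$ is trivial. Since $\chi$ is isolated, the group $H=H_1(M)\otimes\Z_p$ is finite.

Let $E=E_{B_\chi}$. In $E$, the elements $x_i^2$ and $x_ix_j+x_jx_i$ are linear combinations of $1$, $x_i$ and $x_j$. So $E$ is a finitely generated $B_\chi$-module. In $E/\m E$ we have $(\gamma-1)^2=0$ for all $\gamma$. The augmentation ideal of this algebra is thus spanned by nilpotent elements, and it is nilpotent by Wedderburn's theorem. It follows that the image of $\pi$ in each $(E/\m^jE)^\times$ is a finite $p$-group.

By the hypothesis and Burnside's basis theorem, these $p$-groups are cyclic. Therefore $t_\gamma\in B_\chi$ depends only on the image of $\gamma$ in $H$. So $B_\chi$ is a completion of $\Ch(H)\otimes W$.

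The group $\Ch(H)$ is spanned by $1$ and the $t_x$ with $x\neq1$, where $x$ is taken up to inversion. Their images $1$ and $x+x^{-1}$ in $\Z[H]$ are linearly independent. Hence $\Ch(H)$ is free abelian, and $B_\chi$ is flat.
\end{proof}

\section{Closed 3-manifolds}\label{section_closed}

We now put the local results together.

\begin{thm}\label{thm_lift}
Let $\rb:\pi_1M\to SL_n(k)$ be a semisimple representation whose class is an isolated point of the $SL_n$-character variety over $k$. Then $\rb$ lifts to $SL_n(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $W[1/p]$.
\end{thm}

\begin{thm}\label{thm_flat}
Let $\chi$ be an isolated $SL_2(k)$-character of $M$. If $\chi$ is not central, or if $\dim H^1(M;\F_p)\leq1$, then $B_\chi$ is a free $W$-module of finite rank.
\end{thm}

\begin{thm}\label{thm_free}
Let $M$ be non-Haken. Then every $SL_2(\overline{\F}_p)$-character of $M$ lifts to characteristic zero. If $H_1(M;\Z)$ is cyclic, then $\Sk_{-1}(M)$ is a free abelian group of finite rank. In particular, this holds for every non-Haken surgery on a knot in $S^3$.
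\end{thm}

\subsection{Proofs of Theorems \ref{thm_lift}, \ref{thm_flat} and \ref{thm_free}}

\begin{proof}[Proof of Theorem \ref{thm_lift}]
By Lemma \ref{lem_rigid}(i), the summands of $\rb$ are rigid. Teichm\"uller lifts are multiplicative. So it suffices to show that every rigid irreducible $\rb:\pi\to GL_n(k)$ lifts to some $GL_n(\mathcal O)$ with determinant $\delta$. We use induction on $n$, for all closed oriented 3-manifolds at once.

The ring $R$ is finite over $W$. If it is flat, it has a point in some $\mathcal O$. By Propositions \ref{prop_standard} and \ref{prop_induced}, this settles the case $h=0$ and the case $p=2$, $n\equiv2\pmod4$.

In the remaining cases, Lemma \ref{lem_selftwist} gives $\rb=\Ind\bar\tau$, where $\bar\tau$ is a representation of dimension $n/p$ of a normal subgroup of index $p$. By Lemma \ref{lem_rigid}(ii) and induction, $\bar\tau$ has a lift $\tau$ with Teichm\"uller determinant. As in Equation \eqref{eqn_det}, $\det\Ind\tau$ is $\det\tau\circ\Ver$ times the $(n/p)$-th power of the sign of the action on cosets. This last factor is trivial, because either $p$ is odd or $n/p$ is even. So $\det\Ind\tau$ has finite order prime to $p$, and it equals $\delta$.
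\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}]
The ring $B_\chi$ is finite over $W$, so we only need flatness. Proposition \ref{prop_central} covers central characters. By Lemma \ref{lem_adapted}(ii), any other character is either of the form in Proposition \ref{prop_reducible} or the trace of an irreducible representation. In the second case $B_\chi\cong R$. If $h=0$, apply Proposition \ref{prop_standard}. If $h>0$, then $p=2$ by Lemma \ref{lem_selftwist}, and Proposition \ref{prop_induced} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
We first check that $\Ch(\pi)$ is a finitely generated abelian group, by the argument of Culler and Shalen \cite{CS}. If it is not, some $t_\gamma$ fails to be integral over $\Z$ modulo a minimal prime $\mathfrak p$. Let $L$ be the fraction field of $\Ch(\pi)/\mathfrak p$ with a root of $X^2-t_\gamma X+1$ adjoined. By Lemma \ref{lem_adapted}(ii), $t$ is the trace of a representation into $SL_2(L)$.

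The element $t_\gamma^{-1}$ is not a unit of the subring of $L$ that it generates. As $L$ is a finitely generated field, it has a discrete valuation that is negative on $t_\gamma$ \cite[7.1.7]{EGA}. Then $\pi$ acts on the Bruhat--Tits tree without a fixed point. So $M$ contains an essential surface \cite{CS}, which is a contradiction.

Consequently every character is isolated, and $\Ch(\pi)\otimes W$ is the product of the rings $B_\chi$. Non-central characters lift by Theorem \ref{thm_flat}, and central ones lift to representations with values in $\{\pm1\}$. If $H_1(M;\Z)$ is cyclic, Theorem \ref{thm_flat} applies to every character at every prime. Hence $\Ch(\pi)\cong\Sk_{-1}(M)$ is torsion-free.
\end{proof}

The last statement applies, for instance, to the surgeries on the figure-eight knot listed in the introduction.

\begin{cor}\label{cor_skein}
Suppose that $H_1(M;\Z)$ is cyclic and that $\Sk(M)$ is finitely generated. Then there is $F\in\Z[A^{\pm1}]$ with $F(-1)=1$ such that $\Sk(M)[1/F]$ is free over $\Z[A^{\pm1},1/F]$. In particular, the skein modules of $M$ over $\Q(A)$ and over $\F_p(A)$ have the same dimension for every prime $p$.
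\end{cor}

\begin{proof}
The group $\Sk_{-1}(M)$ is finitely generated, so all characters are isolated. By Theorem \ref{thm_flat}, it is free, say of rank $r$. Lift a basis to $\Sk(M)$. By Nakayama's lemma, the $r$ lifts generate $\Sk(M)[1/F]$ for some $F\equiv1$ modulo $A+1$. Detcherry proved that $\dim\Sk(M)\otimes\Q(A)\geq\dim\Sk_{-1}(M)\otimes\C$ whenever the right side is finite \cite[Corollary 1.6]{Det}. So the $r$ lifts are linearly independent. The last claim holds because $F$ is non-zero modulo every prime.
\end{proof}

\end{document}
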